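# Edge dynamics of non-abelian Chern-Simons theory on a strip with arbitrary boundary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study Chern-Simons theory with compact gauge group on a strip, with Symanzik boundary terms whose coefficients vary arbitrarily along the edges. The boundary conditions are labelled by a symmetric velocity matrix and a potential. For a non-abelian group the edge theory is interacting, and in general it is neither conformal nor translation invariant. We prove that the Kac-Moody algebra, known to hold at equal times, also holds along curves in the boundary, after a finite renormalization of the current which is fixed by ordinary differential equations. For static positive velocity matrices these curves include the time axis at any position, and the quantum edge dynamics is isomorphic to rigid translation of the chiral Wess-Zumino-Witten theory. For a semisimple group it follows that the strip has exactly one equilibrium state at each temperature, and we obtain all thermal correlators of the current at a fixed position. The results hold at every level, involve no expansion in the couplings, and do not depend on the strip width.

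**Keywords:** Chern-Simons theory, Boundary conditions, Kac-Moody algebra, Interacting chiral edges, Thermal states.

## 1 Introduction

A boundary turns part of the gauge freedom of Chern-Simons (CS) theory into chiral degrees of freedom [1,2]. Their equal-time algebra is fixed by the bulk, while their Hamiltonian is fixed by the boundary condition (BC). Bertolini, Doyle, Maggiore, Murphy and Piras [3] derived both for the group $U(1)$ on a strip, starting from the general quadratic boundary action of Symanzik [4] with constant coefficients. They found two Kac-Moody algebras with opposite central terms, and two counter-propagating free chiral bosons whose velocities do not depend on the width. They proposed the non-abelian extension as a further problem.

Later work has added a Maxwell term [5] and derived velocity matrices for abelian bilayer edges [6]. The linear bulk-boundary system has also been constructed in algebraic quantum field theory [7]. In all these cases the edge theory is Gaussian.

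For a non-abelian group the general Symanzik term gives the edge Hamiltonian
$$
H=\kappa\int dx\,\Big(\tfrac12V_{ab}(x):\!J^aJ^b\!:+\,\mu_a(x)J^a\Big),\tag{1.1}
$$
whose equations of motion are nonlinear. Exact solutions are known in special cases. A position-dependent multiple of the Sugawara matrix is removed by a diffeomorphism [8]. For an isotropic edge a random potential is removed by a gauge transformation, and anisotropy is then treated as a perturbation [9]. Bilayer edges can be solved when they refermionize [10]. The chiral Sachdev-Ye-Kitaev and Sachdev-Ye models, which have Hamiltonians of the type (1.1), have been solved at large $N$ or for special couplings [11]. We are not aware of an exact determination of unequal-time thermal correlators for general $V(x)$.

In this paper we establish three results for general couplings.

1. The Heisenberg current, suitably renormalized, obeys the Kac-Moody algebra at the original level along curves in the boundary. The couplings may depend on both space and time.
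2. For static positive $V(x)$, the edge dynamics is isomorphic to rigid translation of the chiral Wess-Zumino-Witten (WZW) theory. This is the non-abelian form of the free chiral propagation found in [3].
3. For semisimple groups, equilibrium is unique at each temperature and local perturbations relax to it. All equal-position correlators of the current are those of the WZW theory, up to an explicit affine change of the current.

The method is the evolution between curves of Tomonaga and Schwinger [12]. The product of velocity matrices which appears in it is that of the Virasoro master equation [13], and a related flow was studied in [14]. Deformations generated by weighted energy densities are used for spin chains in [15]. The exchange of space and time is familiar for free chiral fields and for dual-unitary circuits [16]. What we add is a proof that this exchange can be carried out exactly for (1.1).

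Section 2 derives the BC and the algebra on curves. Section 3 obtains the isomorphism and the thermal correlators, and compares them with solvable cases. Section 4 summarizes the results and their limits.

**Notations**

We write $t=x^0$ and $x=x^1$, and the strip is $0\le x^2\le h$. Edge indices are $i,j=0,1$, with $\epsilon^{01}=-1$. A prime denotes a derivative along the edge.

The Lie algebra $\mathfrak g$ is a sum of compact simple and abelian factors. On a simple factor of level $k\in\mathbb N$, the scalar product is $k$ times the one for which long roots have squared length 2. We use an orthonormal basis, so that $\kappa=1/2\pi$ and the levels are contained in the structure constants $f^{abc}$. The Sugawara matrix $E$ equals $k/(k+g^\vee)$ on a simple factor with dual Coxeter number $g^\vee$, and equals 1 on an abelian factor.

## 2 Chern-Simons theory on a strip

### 2.1 Action and boundary conditions

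The action is
$$
S=-\frac\kappa2\int\Big(A\cdot dA+\tfrac13A\cdot[A,A]\Big)+S^{(0)}_{bd}+S^{(h)}_{bd}.\tag{2.1}
$$
The gauge field has dimension one. Up to integration by parts, the general term in its tangential components allowed by power counting is therefore
$$
S^{(0)}_{bd}=\int_{x^2=0}d^2x\,\Big(\tfrac12a^{ij}_{ab}A^a_iA^b_j+c^i_aA^a_i\Big),\tag{2.2}
$$
and similarly at $x^2=h$. The coefficients are smooth functions on the edge. Variation gives $F=0$ in the bulk and, at $x^2=0$,
$$
\big(a^{ij}-\tfrac\kappa2\epsilon^{ij}\big)A_j+c^i=0.\tag{2.3}
$$

We consider all BC which leave $A_1$ unconstrained, so that no component of the edge current is frozen. For $U(1)$ these are the nontrivial solutions of [3].

Let $A,B$ solve the homogeneous part of (2.3). Contracting the equation for $A$ with $B$, and using the symmetry of $a$, gives $A_0\cdot B_1=B_0\cdot A_1$. Since $B_1$ is arbitrary, $A_0$ is a symmetric linear function of $A_1$. Hence
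$$
A_0=-VA_1-\mu,\qquad V=V^T.\tag{2.4}
$$
Every pair $(V,\mu)$ occurs. It is produced by the boundary Lagrangian $-\kappa(\frac12A_0\cdot A_1+\frac12A_1\cdot VA_1+\mu\cdot A_1)$, which we use from now on. The equation $F_{01}=0$ on the edge becomes
$$
\partial_tA_1+\partial_x(VA_1+\mu)+[A_1,VA_1+\mu]=0,\tag{2.5}
$$
which is nonlinear for generic $V$.

The flip $(x,x^2)\to(-x,h-x^2)$ maps the upper edge to a lower edge. It is therefore enough to study the lower one. The whole strip is the special case of the group $G\times G$ with block-diagonal $V$.

### 2.2 Boundary degrees of freedom

After an integration by parts the action reads
$$
S=\kappa\int d^3x\,(A_1\cdot\partial_tA_2-A_0\cdot F_{12})-\kappa\int_{x^2=0}d^2x\,\big(\tfrac12A_1\cdot VA_1+\mu\cdot A_1\big)+(\text{upper edge}).
$$
The differentiable generator of $\delta A=D\lambda$ is
$$
\kappa\int dx\,dx^2\,\lambda\cdot F_{12}+\kappa\Big[\int dx\,\lambda\cdot A_1\Big]_0^h .
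$$
On the constraint $F_{12}=0$ only the boundary terms remain. Thus $J\equiv A_1|_{x^2=0}$ generates the gauge transformations of the lower edge, and
$$
[J^a(x),J^b(y)]=-\frac i\kappa\delta^{ab}\delta'(x-y)+\frac i\kappa f^{abc}J^c(x)\,\delta(x-y).\tag{2.6}
$$
The field $A_1|_{x^2=h}$ commutes with $J$ and obeys (2.6) with the opposite overall sign. The width $h$ has dropped out.

As in [1,2], we quantize after imposing the constraint. The edge observables act on the unitary vacuum module of (2.6), with vacuum $\Omega$, and the Hamiltonian is (1.1). From now on $V$ and $\mu$ denote the couplings of this normal-ordered operator.

We define
$$
J(\phi)=\kappa\int\phi\cdot J,\qquad Q(X)=\frac\kappa2\int X_{ab}:\!J^aJ^b\!:,\qquad \mathcal E_{X,\nu}(\chi)=Q(\chi X)+J(\chi\nu).\tag{2.7}
$$
Here $X(x)$ is a symmetric matrix, $\phi$ and $\nu$ take values in $\mathfrak g$, and $\chi$ is a scalar. Then $H=\mathcal E_{V,\mu}(1)$. The operator $P=Q(E)$ generates rigid motion: $e^{itP}J(x)e^{-itP}=J(x-t)$.

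We call $(X,\nu)$ *regular* if it is smooth and equals a fixed pair (constant matrix, 0) for large $|x|$, locally uniformly in any parameters. Regular couplings become smooth test functions when the line is compactified to a circle by the Cayley map. The restriction at large $|x|$ is removed in Section 3.1.

We need to solve Schrödinger equations with generators $G=Q(X)+J(\nu)$. Let $\Lambda=1+L_0$ and $\|\psi\|_p=\|\Lambda^p\psi\|$, and let $\mathcal D$ be the space on which all these norms are finite. Every quadratic field in (2.7) is a linear combination of fields $\frac12:\!(n\cdot J)^2\!:$ with $|n|=1$. Each of these is a Virasoro field whose zero mode commutes with $L_0$ and lies between 0 and $L_0$. The linear energy bounds for Virasoro and current modes [17] therefore give
$$
\|G\psi\|_p\le C_p\|\psi\|_{p+1},\qquad |\langle\psi,[\Lambda^{2p},G]\psi\rangle|\le C_p\|\psi\|_p^2 .\tag{2.8}
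$$

For a smooth regular family $G(r)$, the equation $i\partial_r\psi=G(r)\psi$ then has a unique unitary propagator, which preserves $\mathcal D$. To see this, truncate the equation to the finite-dimensional space $L_0\le N$. The second bound in (2.8) and Gronwall's inequality control every norm $\|\psi_N(r)\|_p$ uniformly in $N$. Duhamel's formula and the first bound give $\|\psi_N-\psi_{N'}\|\le C/N$ for $N'>N$. By interpolation the solutions converge in every norm. Duhamel's formula also gives differentiability in parameters on $\mathcal D$. All operator identities below hold on $\mathcal D$.

### 2.3 Commutators of the energy density

For symmetric matrices define
$$
\begin{aligned}
(X\#Y)_{ab}&=f^{acd}f^{beg}X_{ce}Y_{dg}, & \tilde X&=X+\tfrac12X\#1,\\
X\star X&=X^2+\tfrac12\{X,X\#1\}-\tfrac12X\#X,\qquad & \xi^a(X,Y)&=\tfrac12f^{abc}(\tilde XY)_{bc}.
\end{aligned}\tag{2.9}
$$
The adjoint action on them is $(D_aX)_{cd}=f^{abc}X_{bd}+f^{abd}X_{cb}$.

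The modes of the current obey $[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+m\delta^{ab}\delta_{m+n,0}$. For constant $X$, the field in $Q(X)$ corresponds to the quasi-primary state $q_X=\frac12X_{ab}J^a_{-1}J^b_{-1}\Omega$. Its modes include
$$
L^X_0=\tfrac12X_{ab}J^a_0J^b_0+\sum_{n\ge1}X_{ab}J^a_{-n}J^b_n,\qquad L^X_1=\sum_{n\ge0}X_{ab}J^a_{-n}J^b_{n+1}.
$$
Commuting the modes to the right gives
$$
J^a_0q_X=iq_{D_aX},\qquad J^a_1q_X=\tilde X_{ab}J^b_{-1}\Omega,\qquad J^a_2q_X=0,\tag{2.10}
$$
and from these
$$
L^Y_1q_X=-2i\,\xi^a(X,Y)J^a_{-1}\Omega,\qquad L_0^Xq_X=2q_{X\star X}.\tag{2.11}
$$
In the last equation, which is the operator product of [13], the zero-mode term contributes the matrix $\frac14\{X,X\#1\}-\frac12X\#X$ to $X\star X$. The sum over $n$ contributes the symmetric part of $X\tilde X$. The antisymmetric part enters only through $\xi(X,X)$, which vanishes, as we now show.

The form $(X,Y)=2\langle q_X,q_Y\rangle=\operatorname{tr}(X\tilde Y)$ is symmetric and invariant under the adjoint action, and $\xi^a(X,Y)=\frac14(D_aX,Y)$. This gives $\xi(X,X)=0$. The trilinear form $\langle q_Z,L^Y_0q_X\rangle$ is the three-point coefficient of three quasi-primaries of weight two, so it is totally symmetric. Its invariance gives $(D_aX,X\star X)=0$. Thus
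$$
\xi(X,X)=\xi(X,X\star X)=0.\tag{2.12}
$$

For the fields of two states $u,v$, smeared as in (2.7), the commutator formula reads
$$
\big[u[\chi],v[\eta]\big]=\sum_{n\ge0}\frac{i^n}{n!}\,(u_{(n)}v)[\chi^{(n)}\eta],\tag{2.13}
$$
where $J^a_{(n)}=J^a_n$ and $(q_X)_{(n)}=L^X_{n-1}$. With (2.10) it gives
$$
[J(\phi),Q(X)]=iQ(D_\phi X)+iJ(\tilde X\phi'),\qquad [J(\phi),J(\nu)]=iJ([\phi,\nu])+i\kappa\int\phi'\cdot\nu.\tag{2.14}
$$
The term $Q(D_\phi X)$ is the interaction. It contains no derivative of the test functions, so it cancels in the combination
$$
[J(\chi\phi),\mathcal E_{X,\nu}(1)]-[J(\phi),\mathcal E_{X,\nu}(\chi)]=iJ(\chi'\tilde X\phi)+i\kappa\int\chi'\,\phi\cdot\nu.\tag{2.15}
$$

Next apply (2.13) to $[Q(\chi X),Q(\eta X)]$. This commutator is antisymmetric in $\chi$ and $\eta$, so we may antisymmetrize each term. Put $\rho=\chi'\eta-\chi\eta'$. The four terms are as follows.

- The term $n=0$, which contains the cubic interaction, is symmetric and drops out.
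- The term $n=1$ gives $iQ(\rho\,X\star X)$.
- In the term $n=2$, the coefficient of $\chi''\eta-\chi\eta''$ is proportional to $\xi(X,X)=0$. The remainder is $iJ(\rho\,\xi(X,X'))$.
- The term $n=3$ is a c-number.

By (2.14), the two mixed commutators of $Q$ with $J$ add up to $iJ(\rho\tilde X\nu)$, and $[J(\chi\nu),J(\eta\nu)]$ is a c-number. Hence
$$
[\mathcal E_{X,\nu}(\chi),\mathcal E_{X,\nu}(\eta)]=i\,\mathcal E_{X\star X,\ \tilde X\nu+\xi(X,X')}(\rho)+\text{c-number}.\tag{2.16}
$$

### 2.4 Boundary Kac-Moody algebras on curves

Let $V(t,x)$ and $\mu(t,x)$ be regular. Let $U(t)$ be the propagator of $H$ with $U(0)=1$, and let $J(t,x)=U(t)^*J(x)U(t)$ be the Heisenberg current.

At each point $(t,x)$ consider the following equations in a parameter $s$, which will be the slope of a curve:
$$
\begin{aligned}
\partial_sX&=X\star X, & X|_{s=0}&=V,\\
\partial_s\nu&=\tilde X\nu+\xi(X,\partial_xX+s\,\partial_tX),\qquad & \nu|_{s=0}&=\mu,\\
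\partial_sM&=-\tilde XM, & M|_{s=0}&=1,\\
\partial_sm&=-\tilde Xm-\nu, & m|_{s=0}&=0.
\end{aligned}\tag{2.17}
$$
Only the first equation is nonlinear. The others can be solved wherever $X$ exists, and $M$ is invertible there. We call $\sigma\in C_c^\infty(\mathbb R)$ *admissible* if, for all $(t,x)$, the solution $X(s;t,x)$ exists for $s$ between 0 and $\sigma'(x)$.

Fix an admissible $\sigma$ and consider the curves $t=\tau+r\sigma(x)$, with $0\le r\le1$. Evaluate $X$ and $\nu$ at $(s;t,x)=(r\sigma';\tau+r\sigma,x)$, and call the resulting density $\mathcal E_{r,\tau}$. Set
$$
G=\mathcal E_{r,\tau}(\sigma),\qquad \mathcal H=\mathcal E_{r,\tau}(1).
$$
Define $U(r,\tau)$ by $i\partial_rU=GU$ and $U(0,\tau)=U(\tau)$.

We first show that $\mathcal H$ generates the evolution in $\tau$. Along a curve, the total derivative of $X$ is
$$
X'=\partial_xX+s\,\partial_tX+r\sigma''\,X\star X .
$$
By (2.12) the last term does not contribute to $\xi(X,X')$. So (2.16) and (2.17) give $[G,\mathcal H]=i\,\mathcal E_{\partial_sX,\partial_s\nu}(\sigma')$ up to a c-number. In $\partial_r\mathcal H-\partial_\tau G$ the explicit time derivatives of the couplings cancel, which leaves $\mathcal E_{\partial_sX,\partial_s\nu}(\sigma')$. Therefore
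$$
[G,\mathcal H]-i(\partial_r\mathcal H-\partial_\tau G)=c(r,\tau)\tag{2.18}
$$
is a c-number.

The operator $\Delta=i\partial_\tau U-\mathcal HU$ vanishes at $r=0$, and by (2.18) it obeys $i\partial_r\Delta=G\Delta+cU$. By uniqueness, $\Delta$ is a c-number times $U$. Thus $\mathcal H$ generates the evolution in $\tau$ up to a phase.

Now put $\mathcal J(r,\tau;\phi)=U^*J(\phi)U$. We have
$$
\partial_r\mathcal J(\phi)=U^*\,i[G,J(\phi)]\,U,\qquad \partial_\tau\mathcal J(\sigma\phi)=U^*\,i[\mathcal H,J(\sigma\phi)]\,U.
$$
Subtracting and using (2.15), we obtain
$$
(\partial_r-\sigma\partial_\tau)\mathcal J=-\sigma'\,(\tilde X\mathcal J+\nu).\tag{2.19}
$$
This equation is linear, although the Heisenberg equation is not.

Take matrix elements between vectors of $\mathcal D$, and change variables from $\tau$ to $t=\tau+r\sigma(x)$. Then (2.19) is an ordinary linear equation in $r$, with smooth coefficients, for a distribution in $(t,x)$. Its initial value is $J(t,x)$. By the last two lines of (2.17), its unique solution is
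$$
\mathcal J(r,\tau;x)=M\,J(\tau+r\sigma(x),x)+m,\tag{2.20}
$$
with $M$ and $m$ evaluated at $s=r\sigma'(x)$.

The left side of (2.20) is a continuous function of $\tau$ with values in distributions in $x$. The Heisenberg current can therefore be restricted to each curve. Setting $r=1$, $\tau=0$ and $U_\sigma=U(1,0)$, we reach our first result.

**Result 1.** *For regular couplings $V(t,x),\mu(t,x)$ and admissible $\sigma$, the Heisenberg current has a restriction to the curve $t=\sigma(x)$, and*
$$
M\,J(\sigma(x),x)+m=U_\sigma^*\,J(x)\,U_\sigma ,\tag{2.21}
$$
*where $U_\sigma$ is unitary and $M,m$ are evaluated at $(\sigma'(x);\sigma(x),x)$. In particular, the left side obeys the Kac-Moody algebra (2.6) at the original level.*

The equal-time algebra is the case $\sigma=0$.

## 3 Bulk-boundary correspondence

### 3.1 Admissible curves and local observables

We first show that positivity of the velocity matrix, which is the stability condition of [3], makes every negative slope admissible.

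Let $V>0$ and put $Y(r)=X(-r)$. Then
$$
\partial_rY=-NY-YN+\tfrac12Y\#Y,\qquad N=\tfrac12(Y+Y\#1).\tag{3.1}
$$
If $Y\ge0$, then $Y\#Y\ge0$. Indeed, with $B^{bc}=n_af^{abc}$ we have $n\cdot(Y\#Y)n=\operatorname{tr}(YBYB^T)\ge0$. Define $R$ by $\partial_rR=-NR$ and $R(0)=1$. By (3.1), the matrix $R^{-1}Y(R^{-1})^T$ is nondecreasing as long as $Y\ge0$. So $Y$ remains positive definite.

Moreover $\partial_r\operatorname{tr}Y=-\operatorname{tr}Y^2-\frac12\operatorname{tr}(Y\#Y)\le0$. Hence $Y$ stays bounded and exists for all $r\ge0$. Small positive slopes are covered by local existence. We conclude:

> If $0<V\le CE$ everywhere, there is $s_0>0$, depending only on $C$ and $\mathfrak g$, such that every $\sigma$ with $\sigma'<s_0$ is admissible.

Such a curve may fall arbitrarily steeply, provided that it rises gently. If $-CE\le V<0$, the substitution $(X,s)\to(-X,-s)$ gives the same conclusion for $\sigma'>-s_0$.

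For an interval $I$, let $\mathcal A(I)$ be the von Neumann algebra generated by the unitaries $e^{iJ(\phi)}$, with $\phi$ real and supported in $I$. Let $\mathfrak A$ be the norm closure of the union of these algebras over bounded intervals. We use two standard facts [17,18]. The operators $J(\phi)$ are essentially self-adjoint on $\mathcal D$. The algebras obey Haag duality: $\mathcal A(I)$ is the commutant of the algebra of the complementary interval on the circle.

Write $\pi_\sigma(B)=U_\sigma^*BU_\sigma$. For admissible $\sigma,\hat\sigma$ and a bounded open interval $I$:

- **(a)** If $\sigma=\hat\sigma$ on $I$, then $\pi_\sigma=\pi_{\hat\sigma}$ on $\mathcal A(I)$.
- **(b)** If $\sigma=t$ is constant on $I$, then $\pi_\sigma(B)=U(t)^*BU(t)$ for $B\in\mathcal A(I)$.
- **(c)** If $\sigma=\hat\sigma$ outside $I$, then $\pi_\sigma(\mathcal A(I))=\pi_{\hat\sigma}(\mathcal A(I))$.

Properties (a) and (b) follow from (2.21), whose left side depends only on the curve near $x$.

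For (c), split a test function supported in the complementary interval into two parts. The first has compact support in $\mathbb R$, and (2.21) applies to it. The second is supported away from $\sigma$ and $\hat\sigma$, so its current commutes with both generators $G$. Thus $\pi_\sigma=\pi_{\hat\sigma}$ on the algebra of the complement. Taking commutants gives (c).

From now on the couplings are static and smooth, with
$$
wE<V(x)<WE\quad\text{for all }x,\qquad 0<w<W.\tag{3.2}
$$
No other condition at infinity is needed, so samples of smooth disorder obeying (3.2) are included.

To define the dynamics, replace $(V,\mu)$ by regular couplings which obey (3.2) and agree with them on $[-\ell,\ell]$. The unitary $U_\sigma$ involves only the couplings in a compact region, so it is independent of $\ell$ for large $\ell$. By (b), so is the evolution
$$
\alpha_t(B)=U(t)^*BU(t)
$$
of any local observable $B$. By (c) with $\hat\sigma=0$, the result is again local. This defines a group of automorphisms $\alpha_t$ of $\mathfrak A$. Each argument below involves finitely many curves, so we may take the couplings to be regular in it.

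### 3.2 The algebra at a fixed position

A line of fixed $x$ is not a graph $t=\sigma(x)$, but it becomes one in the moving coordinate $y=x-wt$. The propagator $e^{iwtP}U(t)$ has the time-dependent couplings
$$
V(y+wt)-wE,\qquad \mu(y+wt),\tag{3.3}
$$
and its Heisenberg current is $J(t,y+wt)$. The matrix in (3.3) is positive and bounded, so Result 1 and properties (a)–(c) apply in this frame.

The line $x=x_0$ is now the graph
$$
\sigma(y)=(x_0-y)/w,\tag{3.4}
$$
and its translates in $\tau$ are the lines $x=x_0+w\tau$. Its slope is negative, so any bounded segment of it extends to an admissible curve.

Along this line the couplings (3.3) are constant, and so are $M$ and $m$. We define
$$
Z(x)=w\,M\big|_{s=-1/w},\qquad \zeta(x)=w\,m\big|_{s=-1/w}.\tag{3.5}
$$
Here (2.17) is solved with initial values $X=V(x)-wE$ and $\nu=\mu(x)$, and with $\partial_tX=w\,\partial_xX$. The invertible matrix $Z(x)$ depends only on $V(x)$. The vector $\zeta(x)$ depends only on $V(x)$, $V'(x)$ and $\mu(x)$. The renormalized current at $x_0$ is
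$$
K(t)=Z(x_0)\,J(t,x_0)+\zeta(x_0).\tag{3.6}
$$

Let $T$ be the Möbius unitary with $TJ(z)T^*=wJ(x_0+wz)$. For $B\in\mathcal A(I)$ set
$$
\Theta(B)=\pi_\sigma(TBT^*),
$$
where $\sigma$ is admissible and equals (3.4) on $x_0+wI$. By (a), the result does not depend on the choice of $\sigma$ or $I$. By (c), it is a local observable. So $\Theta$ extends to an isometric homomorphism of $\mathfrak A$ into itself.

The point $y=x_0+wz$ of the line (3.4) has time $t=-z$. Equation (2.21) therefore reads
$$
\Theta(J(z))=K(-z).\tag{3.7}
$$
The couplings are static, so $\alpha_t(K(t'))=K(t'+t)$. With $\alpha^0_t(B)=e^{itP}Be^{-itP}$, this gives $\alpha_t\circ\Theta=\Theta\circ\alpha^0_t$.

It remains to show that $\Theta$ is onto, which means that the history of the current at one point determines every observable of the edge. Take a bounded interval $I_0$ at $t=0$. Choose a bounded interval $I$ containing $x_0$ and the closure of $I_0$, and an admissible $\sigma$ equal to (3.4) on $I$.

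The function $\sigma$ is positive at the left end of $I$ and negative at the right end. We can therefore modify it inside $I$ to a function $\hat\sigma$ which is nonincreasing on $I$ and vanishes on $I_0$. This function is admissible. Using (b) and then (c),
$$
\mathcal A(I_0)=\pi_{\hat\sigma}(\mathcal A(I_0))\subset\pi_{\hat\sigma}(\mathcal A(I))=\pi_\sigma(\mathcal A(I))=\Theta\big(\mathcal A((I-x_0)/w)\big).
$$
Thus the range of $\Theta$ contains all local observables. Being closed, it equals $\mathfrak A$.

The same curves bound the speed of propagation. Let $I=(a,b)$ and $t>0$. In the moving frame, choose $\sigma=t$ on $I-wt$, and let it fall to zero within an arbitrarily small distance to the right. By (b) and (c), $\alpha_t(\mathcal A(I))$ commutes with observables localized to the right of $b-wt$. In the frame moving with velocity $W$ the velocity matrix is negative, and $\sigma$ may rise steeply instead. This gives commutation with observables to the left of $a-Wt$.

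**Result 2.** *Let the couplings be static and obey (3.2). At every position $x_0$, the current smeared in time alone is a well-defined operator, and*
$$
[K^a(t),K^b(t')]=\frac i\kappa\delta^{ab}\delta'(t-t')+\frac i\kappa f^{abc}K^c(t)\,\delta(t-t').\tag{3.8}
$$
*There is an automorphism $\Theta$ of $\mathfrak A$ which obeys (3.7) and satisfies*
$$
\alpha_t=\Theta\circ\alpha^0_t\circ\Theta^{-1}.\tag{3.9}
$$
*Both $\Theta$ and its inverse map local observables to local observables, and they are unitarily implemented on each $\mathcal A(I)$. For $t>0$, the algebra $\alpha_t(\mathcal A((a,b)))$ commutes with all observables at positive distance from $[a-Wt,\,b-wt]$.*

Signals therefore travel only to the right on the lower edge and, by the flip, only to the left on the upper edge. No choice of couplings obeying (3.2) can localize them.

### 3.3 Thermal equilibrium

Let $\mathfrak g$ be semisimple. An equilibrium state at inverse temperature $\beta$ is a state on $\mathfrak A$ which is normal on each $\mathcal A(I)$ and obeys the Kubo-Martin-Schwinger condition for $\alpha_t$. We use two known theorems.

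- The WZW nets $I\mapsto\mathcal A(I)$ at positive integer level, and their tensor products, are completely rational [19].
- For a completely rational net, translations have exactly one equilibrium state $\varphi^0_\beta$ for each $\beta>0$. It is the vacuum pulled back by the map $z\mapsto\frac\beta{2\pi}e^{2\pi z/\beta}$, and the von Neumann algebra it generates has trivial centre [20].

By Result 2, composition with $\Theta$ is a bijection between the equilibrium states of $\alpha$ and those of $\alpha^0$. Hence $\varphi_\beta=\varphi^0_\beta\circ\Theta^{-1}$ is the only equilibrium state of the interacting edge. In particular, it does not depend on the point $x_0$ used to construct $\Theta$. By (3.7), the correlators of $K$ in this state are those of $J(-t)$ in $\varphi^0_\beta$.

Finally, Result 2 shows that $\alpha_t(B)$ commutes with any fixed observable as $t\to\infty$. In the representation defined by $\varphi_\beta$, its weak limit points therefore lie in the centre and are c-numbers. By stationarity they equal $\varphi_\beta(B)$.

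**Result 3.** *For semisimple $\mathfrak g$ and static couplings obeying (3.2), there is exactly one equilibrium state at each $\beta>0$. For all $B,C\in\mathfrak A$,*
$$
\lim_{t\to\infty}\varphi_\beta\big(C^*\alpha_t(B)\,C\big)=\varphi_\beta(C^*C)\,\varphi_\beta(B).
$$
*At every position and for every $n$,*
$$
\big\langle K^{a_1}(t_1)\cdots K^{a_n}(t_n)\big\rangle_\beta=\prod_{j=1}^ne^{-2\pi t_j/\beta}\ \big\langle\Omega,\,J^{a_1}(z_1)\cdots J^{a_n}(z_n)\,\Omega\big\rangle,\qquad z_j=\frac\beta{2\pi}e^{-2\pi t_j/\beta}.\tag{3.10}
$$

The right side contains the rational vacuum correlators of the current algebra, which do not depend on $V$ or $\mu$. For the original current, the first two cases are
$$
\langle J(x)\rangle_\beta=-Z(x)^{-1}\zeta(x),\tag{3.11}
$$
$$
\langle J^a(t,x)J^b(0,x)\rangle_\beta^{\rm conn}=-\big[(Z^TZ)^{-1}\big]^{ab}(x)\;\frac{(\pi/\beta)^2}{\sinh^2\!\big[\pi(t-i0)/\beta\big]}.\tag{3.12}
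$$
The equilibrium density (3.11) is independent of the temperature. By (2.17), it is also strictly local and exactly affine in the potential, however strong the potential is. In (3.12), the interaction and the inhomogeneity affect only a matrix prefactor.

Applying Result 3 to $G\times G$ gives the same statements for the whole strip, for any width $h$.

### 3.4 Comparison with solvable cases

- *Abelian group.* Here $X=V(1-sV)^{-1}$, $M=1-sV$ and $m=-s\mu$. By (2.4), the left side of (2.21) is $A_1+\sigma'A_0$, the pull-back of the gauge field to the curve. Equation (3.5) gives $Z=V$ and $\zeta=\mu$, so $K=-A_0$. For $U(1)$ with constant $V=v$ and $\mu=0$, we have $K(t)=vJ(x_0-vt)$. This is the chiral boson of [3].

- *$SU(2)$ with axial symmetry.* With $f^{abc}=\sqrt{2/k}\,\epsilon^{abc}$ and diagonal $X$,
$$
(X\star X)_1=X_1^2+\tfrac2k(X_1X_2+X_1X_3-X_2X_3),\qquad \tilde X_1=X_1+\tfrac1k(X_2+X_3),
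$$
and cyclically. Take $V=\operatorname{diag}(v_\perp,v_\perp,v_3)$. The combinations $u_p=(1+\frac2k)v_\perp$ and $u_c=v_3+\frac2kv_\perp$ each flow by $\partial_su=u^2$. Integrating the equation for $M$ gives
$$
Z_1=Z_2=u_p^{1-1/k}\,u_c^{1/k},\qquad Z_3=u_c .
$$
This agrees with the factorization of $J^\pm$ into a parafermion of weight $1-1/k$ and a vertex operator of weight $1/k$ [21], which move with velocities $u_p$ and $u_c$.

- *$SU(2)$ at level 2.* For any diagonal $V$, the combinations $u_1=v_2+v_3$, and cyclically, flow by $\partial_su=u^2$. One finds $Z_1=\sqrt{u_2u_3}$, and cyclically. This agrees with $J^1\propto\psi_2\psi_3$, where the $\psi_a$ are free Majorana fermions with velocities $u_a$.

Results 1–3 do not require such a factorization. For example, $SO(N)$ at level one gives the current sector of the chiral Sachdev-Ye-Kitaev model [11]. The results apply to it at finite $N$, for each set of four-fermion couplings compatible with (3.2).

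## 4 Summary and outlook

The analysis of [3] gave equal-time Kac-Moody algebras and free chiral propagation for $U(1)$ with constant boundary couplings. We have extended both conclusions to every compact gauge algebra at positive level, with position-dependent Symanzik couplings, where the edge theory is interacting.

The algebra holds on curves in the boundary, including the time axis, and the dynamics is conjugate to a translation. The interaction survives in the automorphism $\Theta$, and it enters equal-position correlators only through $Z$ and $\zeta$. The mechanism is that the nonlinear terms cancel in the two commutator identities (2.15) and (2.16).

The results have three limits. First, we have not computed correlators between different positions. These are not universal, as the level 2 example shows. Second, Results 1 and 2 allow abelian factors, but uniqueness of equilibrium then fails because of chemical potentials. In that case (3.9) still identifies the equilibrium states with those of the rigidly translating theory. Third, we have assumed that the two edges are not coupled. An inter-edge interaction mixes the two chiralities, and the positivity argument of Section 3.1 no longer applies. It would be interesting to treat point contacts between the edges by formulating them directly in terms of the algebra (3.8).
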